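\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Alg}{Alg}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fin}{\mathbf{Fin}_*}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{A Short Proof of the $\infty$-Categorical Eckmann--Hilton Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

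\begin{document}
\maketitle

\begin{abstract}
Schlank and Yanovski proved that tensoring with a $k$-connected reduced
$\infty$-operad $\cR$ turns a $d$-equivalence of reduced $\infty$-operads
into a $(d+k+2)$-equivalence. We give a short proof of this theorem, which
uses no free algebras, colimits of algebras or topoi. It rests on the
observation that concatenation in the $\infty$-category of operators of
$\cR$ has the universal property of a coproduct, up to a $k$-connected map.
\end{abstract}

\section{Introduction}

\paragraph{Overview.}

Eckmann and Hilton \cite{EH62} observed that two interchanging unital
multiplications on a set amount to a single commutative monoid structure.
Interchanging structures are governed by the Boardman--Vogt tensor product
of operads \cite{BV73}, and in the homotopy coherent setting the observation
becomes a connectivity estimate for this product. An $\infty$-operad $\cP$
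is \emph{reduced} if it has one color up to equivalence and the spaces
$\cP(0)$ and $\cP(1)$ are contractible. It is \emph{$k$-connected} if all its
spaces of operations are. Schlank and Yanovski proved the following.

\begin{thm}[{\cite[Theorem 1.0.1]{SY19}}]\label{thm:absolute}
Let $d,k\ge-2$. The tensor product of a $d$-connected reduced
$\infty$-operad $\cP$ and a $k$-connected reduced $\infty$-operad $\cR$ is
$(d+k+2)$-connected.
\end{thm}

Their main theorem is a relative form of this estimate. It concerns
\emph{$d$-equivalences}, the maps that become equivalences once all spaces
of operations are $d$-truncated.

\begin{thm}[{\cite[Theorem 1.0.2]{SY19}}]\label{thm:main}
Let $d,k\ge-2$. If $f\colon\cP\to\cQ$ is a $d$-equivalence of reduced
$\infty$-operads and $\cR$ is a $k$-connected reduced $\infty$-operad, then
$f\otimes\cR\colon\cP\otimes\cR\to\cQ\otimes\cR$ is a $(d+k+2)$-equivalence.
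\end{thm}

The original proof studies the map $A\sqcup B\to A\times B$ for
$\cR$-algebras in a topos. Reducing to topoi requires an analysis of the free
algebra monad. Estimating the map requires a theory of connected morphisms in
presentable $\infty$-categories, and monadic resolutions to pass between
algebras and their underlying objects. The same approach underlies Liu's
refinement by arity \cite{Liu24} and Stewart's equivariant generalization
\cite{Ste25}, which we do not treat here. The purpose of this paper is to
prove Theorem~\ref{thm:main}, for all $d$ and $k$, without these tools.

\paragraph{Outline of the proof.}

By adjunction, we must compare maps from $\cP$ and from $\cQ$ into
$\Alg_\cR(\cO)$, where $\cO$ is a $(d+k+2)$-truncated $\infty$-operad. A
formal argument reduces this to showing that the maps
\[
\Mul_{\Alg_\cR(\cO)}(A_1,\dots,A_n;B)\longrightarrow\prod_i\Map(A_i,B),
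\tag{$*$}
\]
given by inserting units, are $d$-truncated. We deduce this from a property
of the $\infty$-category $\cR^\otimes$. If $\oplus$ denotes concatenation,
then
\[
\Map_{\cR^\otimes}(x_1\oplus\dots\oplus x_n,y)\longrightarrow
\prod_i\Map_{\cR^\otimes}(x_i,y)
\]
is $k$-connected. Indeed, it is assembled from the maps
$\cR(m_1+\dots+m_n)\to\prod_i\cR(m_i)$, which have $k$-connected source and
target and, for $k\ge-1$, a section. Thus $\oplus$ is approximately left
adjoint to the diagonal. An adjunction gives an equivalence between natural
transformations and their mates. By obstruction theory, our approximate
adjunction gives a $d$-truncated map instead, and this map is $(*)$.

Three ideas come from \cite{SY19}. The first is the reduction to $(*)$,
whose fibers appear there as the spaces of the reduced endomorphism operad.
The second is to gain one degree of connectivity from a section defined by
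an operation of $\cR$ (compare Lemma~5.1.1 there). The third is to bound a
space of lifts (compare Proposition~4.2.8 there). What is new is to apply the
last two to the mapping spaces of $\cR^\otimes$, where they are elementary,
and to reach algebras through mates. This works for an arbitrary truncated
$\infty$-operad $\cO$, so no reduction to special targets is needed. Mates
for genuine adjunctions are classical \cite{KS74}, and for $\cR=\EE_\infty$
the argument specializes to the familiar fact that the tensor product of
commutative algebras is their coproduct \cite[Proposition 3.2.4.7]{HA}.

\paragraph{Organization.}

Section 2 states the background we use and carries out the formal reduction.
Section 3 treats approximate adjunctions. Section 4 applies them to
$\cR^\otimes$ and proves the two theorems.

\paragraph{Conventions.}

We use the $\infty$-operads of \cite{HA}, whose results are cited with the
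prefix A.
\begin{enumerate}
\item We write $\cS$ for the $\infty$-category of spaces. A space is
$m$-connected if its $m$-truncation is contractible. A map of spaces is
$m$-connected, or $m$-truncated, if all its fibers are. The $m$-truncated
maps are closed under limits.

\item We write $\Nat(X,Y)$ for the space of natural transformations between
functors defined on an $\infty$-category $K$. The \emph{end formula}
\cite[Proposition 5.1]{GHN17} identifies it with $\int_{x}\Map(Xx,Yx)$, the
limit of the spaces $\Map(Xx,Yx')$ over the twisted arrows $x\to x'$ of $K$.

\item An $\infty$-operad $\cO$ has underlying $\infty$-category
$\underline{\cO}$, and its structure functor $\cO^\otimes\to\Fin$ is written
$x\mapsto|x|$. We write $0$ for an object over $\langle0\rangle$. It is
terminal in $\cO^\otimes$.

\item For $\alpha\colon|x|\to|y|$, we write $\Map_\alpha(x,y)$ for the union
of the components of $\Map(x,y)$ lying over $\alpha$. It is a product of
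multi-mapping spaces, one for each non-base point of $|y|$. We define
$\Nat_\alpha(X,Y)$ in the same way for $X,Y\colon K\to\cO^\otimes$ and
$\alpha\colon|X|\to|Y|$. Fold maps $I\vee\dots\vee I\to I$ in $\Fin$ are
denoted by $\nabla$.
\end{enumerate}

\section{Unital $\infty$-Operads}

In 2.1 we recall sums and algebras and define the restriction maps of a
unital $\infty$-operad. In 2.2 we recall truncation and show that an
$\infty$-operad with $d$-truncated restriction maps does not distinguish
between $d$-equivalent reduced $\infty$-operads.

\subsection{Sums, Algebras and Restriction Maps}

Let $\cO$ be an $\infty$-operad. Any functors
$X_1,\dots,X_n\colon K\to\cO^\otimes$ have a \emph{sum}. This is a functor
$X=X_1\oplus\dots\oplus X_n$ lying over $|X_1|\vee\dots\vee|X_n|$, together
with objectwise inert transformations $\pi_i\colon X\to X_i$ lying over the
projections. Every such family is a product relative to $\Fin$, meaning that
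\begin{equation}\label{eq:sum}
\Nat_\alpha(Z,X)\xrightarrow{\ \sim\ }\prod_i\Nat_{|\pi_i|\alpha}(Z,X_i)
\end{equation}
for all $Z\colon K\to\cO^\otimes$ and $\alpha\colon|Z|\to|X|$. When $K$ is a
point, this is the Segal condition (A.2.1.2.11). The general case follows
because relative limits of functors are formed objectwise (the dual of
A.3.2.2.9). In particular, sums are essentially unique, and they are
preserved by precomposition and by maps of $\infty$-operads.

For an $\infty$-operad $\cR$, the $\infty$-operad $\Alg_\cR(\cO)$ is described
as follows (A.3.2.4.1--A.3.2.4.4). An object over $\langle n\rangle$ is a
functor $\cR^\otimes\to\cO^\otimes$ that preserves inert morphisms and lies
over $x\mapsto\langle n\rangle\wedge|x|$. A morphism over $\alpha$ is a
natural transformation lying over $\alpha\wedge\Id$, and the inert morphisms
are objectwise inert. Hence sums of algebras are sums of functors, and
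\begin{equation}\label{eq:mul}
\Mul_{\Alg_\cR(\cO)}(A_1,\dots,A_n;B)\simeq
\Nat_\nabla(A_1\oplus\dots\oplus A_n,B).
\end{equation}
The universal property of the tensor product is the natural equivalence
\begin{equation}\label{eq:tensor}
\Map(\cP\otimes\cR,\cO)\simeq\Map(\cP,\Alg_\cR(\cO)).
\end{equation}

An $\infty$-operad is \emph{unital} if its spaces of nullary operations are
contractible.

\begin{lem}\label{lem:section}
If $\cU$ is unital, then $0$ is initial in $\cU^\otimes$. Moreover, for a sum
$X=X_1\oplus\dots\oplus X_n$ of functors to $\cU^\otimes$, each $\pi_i$ has a
section $\iota_i\colon X_i\to X$, unique up to homotopy.
\end{lem}

\begin{proof}
If $\alpha$ is a zero map, then $\Map_\alpha(x,y)$ is a product of spaces of
nullary operations, so it is contractible. Thus $0$ is initial, and by the
end formula $\Nat_\alpha(X_i,X_j)$ is contractible when $\alpha$ is zero.
A section of $\pi_i$ must lie over the inclusion of the $i$-th wedge summand.
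By \eqref{eq:sum}, composition with $\pi_i$ identifies the space of
transformations over this inclusion with $\Nat_\Id(X_i,X_i)$.
\end{proof}

\begin{defn}
The \emph{restriction maps} of a unital $\infty$-operad $\cU$ are the maps
\[
\Mul_\cU(A_1,\dots,A_n;B)\longrightarrow\prod_i\Map_{\underline{\cU}}(A_i,B),
\qquad\varphi\mapsto(\varphi\circ\iota_i)_i .
\]
\end{defn}

By the uniqueness of $\iota_i$, maps of unital $\infty$-operads commute with
the restriction maps.

Every $\infty$-category $\cC$ underlies a coCartesian $\infty$-operad
$\cC_\sqcup$. By construction (A.2.4.3.1), it is unital and its restriction
maps are equivalences. For every unital $\cU$, passing to underlying
$\infty$-categories gives an equivalence (A.2.4.3.9)
\begin{equation}\label{eq:cocart}
\Map(\cU,\cC_\sqcup)\xrightarrow{\ \sim\ }\Map(\underline{\cU},\cC).
\end{equation}

\subsection{Truncation and $d$-Equivalences}

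Let $m\ge-2$. A map of $\infty$-operads is \emph{$m$-truncated} if it is so on
all multi-mapping spaces. It is \emph{$m$-connected} if it is so on all
multi-mapping spaces and is essentially surjective on colors. As for spaces,
the $m$-connected and $m$-truncated maps form a factorization system
(\cite[Proposition 7.5.3]{LMRSW24}, with the indexing of
\cite[Section 2.2]{Liu24}).

Factoring the map to the terminal $\infty$-operad as
$\cP\to\tau_m\cP\to\EE_\infty$ defines a functor $\tau_m$, denoted by
$h_{m+1}$ in \cite{SY19}. It $m$-truncates the multi-mapping spaces, so it
preserves reduced $\infty$-operads. It is left adjoint to the inclusion of
the \emph{$m$-truncated $\infty$-operads}, those whose multi-mapping spaces
are all $m$-truncated. A map $f$ is an \emph{$m$-equivalence} if $\tau_mf$ is
an equivalence. By the Yoneda lemma, this holds if and only if $\Map(f,\cO)$
is an equivalence for every $m$-truncated $\cO$.

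\begin{lem}\label{lem:reduction}
Let $\cU$ be a unital $\infty$-operad with $d$-truncated restriction maps.
Every $d$-equivalence $\cP\to\cQ$ of reduced $\infty$-operads induces an
equivalence $\Map(\cQ,\cU)\to\Map(\cP,\cU)$.
\end{lem}

\begin{proof}
By \eqref{eq:cocart}, the identity of $\underline{\cU}$ extends to a map
$\rho\colon\cU\to\underline{\cU}_\sqcup$. It commutes with the restriction
maps, which are equivalences in the target, so $\rho$ is $d$-truncated. Since
$\cP\to\tau_d\cP$ is $d$-connected, the square
\[
\xymatrix{
\Map(\tau_d\cP,\cU)\ar[r]\ar[d] & \Map(\cP,\cU)\ar[d]\\
\Map(\tau_d\cP,\underline{\cU}_\sqcup)\ar[r] & \Map(\cP,\underline{\cU}_\sqcup)
}
\]
is a pullback. Both $\cP$ and $\tau_d\cP$ are reduced, so the bottom map is an
equivalence by \eqref{eq:cocart}, and hence so is the top map. The same holds
for $\cQ$, and $\tau_d\cP\to\tau_d\cQ$ is an equivalence.
\end{proof}

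\section{Approximate Adjunctions}

In 3.1 we record a standard estimate from obstruction theory. In 3.2 we use
it to control the passage to mates when an adjunction holds only up to
$k$-connected maps. Throughout, $d,k\ge-2$.

\subsection{Obstruction Theory}

\begin{lem}\label{lem:lifts}
Consider a commutative square of functors $K\to\cS$,
\[
\xymatrix{V\ar[r]\ar[d]_u & H\ar[d]^q\\ W\ar[r]\ar@{-->}[ur] & H'.}
\]
If $u$ is objectwise $k$-connected and $q$ is objectwise
$(d+k+2)$-truncated, then the space of lifts is $d$-truncated.
\end{lem}

\begin{proof}
The space of lifts is a fiber of
\[
\Nat(W,H)\longrightarrow\Nat(V,H)\times_{\Nat(V,H')}\Nat(W,H').
\]
By the end formula, this map is a limit of the corresponding maps for the
components of $u$ and $q$. We may therefore assume that $K$ is a point. Then
$W$ is obtained from $V$ by attaching cells of dimensions $r\ge k+2$.
Extending a lift over an $r$-cell means extending a map $S^{r-1}\to F$ over
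the disk, where $F$ is a fiber of $q$. The space of such extensions is
$\max(d+k+2-r,-2)$-truncated, hence $d$-truncated. The skeletal filtration
thus presents the space of lifts as the limit of a tower of $d$-truncated
spaces.
\end{proof}

\subsection{Mates}

\begin{defn}
Let $L\colon\cC\to\cD$ and $G\colon\cD\to\cC$ be functors. A transformation
$\eta\colon\Id_\cC\to GL$ is a \emph{$k$-unit} if the map
\[
u\colon\Map_\cD(Lx,y)\longrightarrow\Map_\cC(x,Gy),\qquad
h\mapsto Gh\circ\eta_x,
\]
is $k$-connected for all $x\in\cC$ and $y\in\cD$. Given functors $X$ on $\cC$
and $Y$ on $\cD$ with a common target, the \emph{mate} of
$\varphi\colon XG\to Y$ is $\varphi'=\varphi L\circ X\eta\colon X\to YL$.
\end{defn}

\begin{lem}\label{lem:mates}
Let $\eta\colon\Id_\cC\to GL$ be a $k$-unit and let $\cO$ be a
$(d+k+2)$-truncated $\infty$-operad. For all $X\colon\cC\to\cO^\otimes$,
$Y\colon\cD\to\cO^\otimes$ and $\alpha\colon|XG|\to|Y|$, the map
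\[
\Nat_\alpha(XG,Y)\longrightarrow\Nat_{\alpha'}(X,YL),\qquad
\varphi\mapsto\varphi',
\]
is $d$-truncated.
\end{lem}

\begin{proof}
Define four functors $\cC^{\mathrm{op}}\times\cD\to\cS$ by
\begin{align*}
V(x,y)&=\Map_\cD(Lx,y), & H(x,y)&=\Map_{\cO^\otimes}(Xx,Yy),\\
W(x,y)&=\Map_\cC(x,Gy), & H'(x,y)&=\Map_{\Fin}(|Xx|,|Yy|).
\end{align*}
By hypothesis, $u\colon V\to W$ is objectwise $k$-connected and the
projection $q\colon H\to H'$ is objectwise $(d+k+2)$-truncated. The functor
$W$ is representable in $x$, and $V$ is corepresentable in $y$. By the end
formula and the Yoneda lemma, evaluation at identity morphisms gives
equivalences
\begin{align*}
\Nat(W,H)&\simeq\textstyle\int_yH(Gy,y)\simeq\Nat(XG,Y),\\
\Nat(V,H)&\simeq\textstyle\int_xH(x,Lx)\simeq\Nat(X,YL),
\end{align*}
and compatible ones for $H'$, $|X|$ and $|Y|$. The transformation $W\to H$
corresponding to $\varphi$ is $g\mapsto\varphi_y\circ Xg$. Since
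$u(\Id_{Lx})=\eta_x$, precomposition with $u$ corresponds to
$\varphi\mapsto\varphi'$.

Now $\alpha$ is a map $W\to H'$, and a point
$\psi\in\Nat_{\alpha'}(X,YL)$ is a map $V\to H$ with $q\psi=\alpha u$. The
fiber over $\psi$ is the space of lifts in this square, which is
$d$-truncated by Lemma~\ref{lem:lifts}.
\end{proof}

\section{The $\infty$-Categorical Eckmann--Hilton Argument}

Fix $d,k\ge-2$ and a $k$-connected reduced $\infty$-operad $\cR$. In 4.1 we
construct a $k$-unit from the sums in $\cR^\otimes$ and identify the resulting
passage to mates with the restriction map for $\cR$-algebras. In 4.2 we deduce
the theorems.

\subsection{Sums as Approximate Coproducts}

Let $n\ge1$, let $\Delta\colon\cR^\otimes\to(\cR^\otimes)^n$ be the diagonal,
and put
\[
L=\pr_1\oplus\dots\oplus\pr_n\colon(\cR^\otimes)^n\longrightarrow\cR^\otimes .
\]
The sections $\iota_i\colon\pr_i\to L$ of Lemma~\ref{lem:section} are the
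coordinates of a transformation $\eta\colon\Id\to\Delta L$.

\begin{lem}\label{lem:unit}
The transformation $\eta$ is a $k$-unit.
\end{lem}

\begin{proof}
Every map is $(-2)$-connected, so assume $k\ge-1$. The wedge is the coproduct
in $\Fin$. Hence $u$ is the disjoint union, over all tuples
$\alpha=(\alpha_i\colon|x_i|\to|y|)_i$, of the maps
\[
u_\alpha\colon\Map_\alpha(x_1\oplus\dots\oplus x_n,y)\longrightarrow
\prod_i\Map_{\alpha_i}(x_i,y),\qquad h\mapsto(h\circ\iota_i)_i .
\]
Both sides are finite products of spaces $\cR(m)$, so they are $k$-connected.
By the long exact sequence of homotopy groups, it suffices to show that
$u_\alpha$ is surjective on $\pi_{k+1}$. We show that it has a section.

The space $\Map_\nabla(y\oplus\dots\oplus y,y)$ is a power of
$\cR(n)\ne\varnothing$, so we can choose a point $\mu$ in it. The space
$\Map_\Id(y,y)$ is a power of the contractible space $\cR(1)$, so
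$\mu\circ\iota_i\simeq\Id_y$. Naturality of $\iota_i$ now gives homotopies
\[
\mu\circ L(g_1,\dots,g_n)\circ\iota_i\simeq\mu\circ\iota_i\circ g_i\simeq g_i
\]
of functions of $(g_1,\dots,g_n)\in\prod_j\Map_{\alpha_j}(x_j,y)$. Thus
$\mu\circ L(-)$ is a section of $u_\alpha$.
\end{proof}

\begin{prop}\label{prop:key}
If $\cO$ is a $(d+k+2)$-truncated $\infty$-operad, then $\Alg_\cR(\cO)$ is
unital and its restriction maps are $d$-truncated.
\end{prop}

\begin{proof}
Let $B$ be an $\cR$-algebra. By \eqref{eq:mul}, its nullary operations are the
transformations to $B$ from the constant functor $0$. Since $0$ is initial in
$\cR^\otimes$, they form the space $\Map(0,B(0))$, which is contractible
because $B(0)$ is terminal. This proves unitality and settles the case $n=0$.

Given algebras $A_1,\dots,A_n$ with $n\ge1$, put
\[
X=A_1\pr_1\oplus\dots\oplus A_n\pr_n\colon
(\cR^\otimes)^n\longrightarrow\cO^\otimes .
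\]
Then $X\Delta=A_1\oplus\dots\oplus A_n$ and $|X|=|BL|$, and the mate of
$\nabla\colon|X\Delta|\to|B|$ is the identity. Let
$e_i\colon\cR^\otimes\to(\cR^\otimes)^n$ be the functor whose $i$-th
coordinate is the identity and whose other coordinates are $0$. Consider the
maps
\[
\Nat_\nabla(X\Delta,B)\xrightarrow{\ a\ }\Nat_\Id(X,BL)
\xrightarrow{\ b\ }\prod_i\Nat_{|\pi_i|}(X,B\pr_i)
\xrightarrow{\ c\ }\prod_i\Nat_\Id(Xe_i,B),
\]
defined as follows.
\begin{itemize}
\item The map $a$ takes mates. It is $d$-truncated by
Lemmas~\ref{lem:mates} and~\ref{lem:unit}.
\item The map $b$ composes with the transformations
$B\pi_i\colon BL\to B\pr_i$. It is an equivalence by \eqref{eq:sum}, since
$B$ preserves sums.
\item The map $c$ restricts the $i$-th factor along $e_i$. Since $0$ is
terminal, $e_i$ is right adjoint to $\pr_i$, with identity counit. Hence
restriction $\Nat(X,B\pr_i)\to\Nat(Xe_i,B)$ is an equivalence. The same holds
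for $|X|$ and $|B|$, so $c$ is an equivalence.
\end{itemize}
Thus $cba$ is $d$-truncated, and it remains to identify it with the
restriction map. By the interchange law for natural transformations, its
$i$-th component is
\[
\varphi\longmapsto(B\pi_i\circ\varphi L\circ X\eta)e_i
\simeq\varphi\circ X\varepsilon_i,
\qquad\text{where }\
\varepsilon_i=(\Delta\pi_i\circ\eta)e_i\colon e_i\to\Delta .
\]
The projection $X\to A_i\pr_i$ restricts along $e_i$ to a transformation
$Xe_i\to A_i$. This is objectwise inert and lies over the identity, so it is
an equivalence, and we use it to identify $Xe_i$ with $A_i$. The $i$-th
coordinate of $\varepsilon_i$ is the identity, because
$\pi_i\circ\iota_i\simeq\Id$. Naturality of $X\to A_i\pr_i$ therefore shows
that $X\varepsilon_i\colon A_i\to A_1\oplus\dots\oplus A_n$ is a section of
the $i$-th projection. It lies over the inclusion of the $i$-th wedge
summand, so it is a morphism of $\Alg_\cR(\cO)^\otimes$. By
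Lemma~\ref{lem:section} it is $\iota_i$, as required.
\end{proof}

\subsection{The Main Theorems}

Put $N=d+k+2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cO$ be an $N$-truncated $\infty$-operad. By Proposition~\ref{prop:key}
and Lemma~\ref{lem:reduction}, the map $f$ induces an equivalence
\[
\Map(\cQ,\Alg_\cR(\cO))\longrightarrow\Map(\cP,\Alg_\cR(\cO)).
\]
By \eqref{eq:tensor}, this map is $\Map(f\otimes\cR,\cO)$. Since $\cO$ was
arbitrary, $f\otimes\cR$ is an $N$-equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
The map $\cP\to\EE_\infty$ is a $d$-equivalence, so Theorem~\ref{thm:main}
gives $\tau_N(\cP\otimes\cR)\simeq\tau_N(\EE_\infty\otimes\cR)$. The maps
$\cR\to\EE_\infty\leftarrow\EE_0$ are $(-2)$-equivalences and $\EE_\infty$ is
$N$-connected, so the same theorem gives
$\tau_N(\EE_\infty\otimes\cR)\simeq\tau_N(\EE_\infty\otimes\EE_0)$. Finally,
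tensoring with $\EE_0$ leaves a unital $\infty$-operad unchanged (A.2.3.1.9).
Hence $\tau_N(\cP\otimes\cR)\simeq\EE_\infty$, that is, $\cP\otimes\cR$ is
$N$-connected.
\end{proof}

\end{document}
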